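\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hQ}{\hat{\mathcal{Q}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\geo}{^{\mathrm{geo}}}

\title[Geodesic PMQs and an exchange argument]
{Geodesic PMQs of symmetric groups\\ and an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quandle, partial monoid, symmetric group, Hurwitz action.}
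\subjclass[2020]{08A05, 20B30, 20M05}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Bianchi's description of the
enveloping group and of the completion of the partially multiplicative
quandle $\mathfrak{S}_d^{\mathrm{geo}}$. Every element of the completion is a
permutation times a product of central squares, and two such expressions with
the same invariants can be matched one square at a time. The
Clebsch--Hurwitz classification of sequences of transpositions is not used,
and we recover it as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this article is to simplify the computation of two objects attached
in \cite{Bianchi} to the symmetric group $\fS_d$. Let $N(\sigma)$ be the least
number of transpositions with product $\sigma$. The \emph{partially
multiplicative quandle} (PMQ) $\fS_d\geo$ is the set $\fS_d$ with the
conjugation $\sigma^\tau=\tau^{-1}\sigma\tau$, and with the product
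$\sigma\tau$ allowed only when $N(\sigma\tau)=N(\sigma)+N(\tau)$. The two
objects are:
\begin{itemize}
\item its \emph{enveloping group}, the universal group to which it maps;
\item its \emph{completion}, the universal PMQ with everywhere defined product
to which it maps.
\end{itemize}
Both have explicit presentations, recalled in Definition \ref{defn:hQ}. These
presentations are all that we take from \cite{Bianchi} in the proof.

\subsection{Statement of results}
We prove the concluding theorem of the introduction of \cite{Bianchi}, together
with the formulas for product and conjugation; see Lemma 7.2 and Proposition
7.13 there. Its two parts are Propositions \ref{prop:group} and
\ref{prop:completion} below. Fixed points always count as cycles.

\begin{athm}\label{thm:main}
Let $d\ge2$. The assignment $\sigma\mapsto(N(\sigma),\sigma)$ identifies the
enveloping group of $\fS_d\geo$ with the index $2$ subgroup of $\Z\times\fS_d$
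formed by the pairs whose two entries have equal parity.

The completion of $\fS_d\geo$ is isomorphic to the set of triples
$(\sigma,\fP,r)$, where $\sigma\in\fS_d$, $\fP$ is a partition of
$\{1,\dots,d\}$ and $r\colon\fP\to\N$ is a weight function, such that for every
piece $B\in\fP$:
\begin{enumerate}
\item $\sigma(B)=B$;
\item $r(B)\ge|B|+c(B)-2$, where $c(B)$ is the number of cycles of $\sigma|_B$;
\item $r(B)\equiv|B|-c(B)\pmod 2$, i.e.\ $r(B)$ has the parity of $\sigma|_B$;
\item $r(B)=0$ if $|B|=1$.
\end{enumerate}
Triples are multiplied by multiplying permutations, joining partitions and
adding weights. Conjugation by a triple with permutation $\tau$ replaces
$\sigma$ by $\sigma^\tau$, and each piece $B$ by $\tau^{-1}(B)$ with the same
weight.
\end{athm}

The statement corrects two slips in the arXiv text of \cite{Bianchi}. Condition
(2) is the bound of \cite[Proposition 7.13]{Bianchi}; the bound printed in the
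introduction there is higher by one, and would exclude the unit. Condition (4)
is omitted in both places. It is needed because $r(B)$ counts transpositions
supported in $B$, and a singleton supports none.

\subsection{Outline of the article}
Section \ref{sec:group} contains a normal form for elements of the completion,
from which we read off the enveloping group. In Section \ref{sec:completion} we
map the completion to triples, find the image, and prove injectivity by an
exchange argument. Appendix \ref{sec:moves}, which is not needed for Theorem
\ref{thm:main}, deduces the classical theorem on sequences of transpositions.

\subsection{Motivation}
The completion indexes the components of the simplicial Hurwitz space of
$\fS_d\geo$ \cite[Theorem 6.14]{Bianchi}. It is computed in \cite{Bianchi} by
first discarding all generators other than transpositions (Lemmas 4.23 and
7.12), and then classifying sequences of transpositions up to standard moves,
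through several nested inductions (Lemmas 7.8--7.10 and Proposition 7.11). The
enveloping group is treated separately, using a presentation of $\fS_d$.

We keep all permutations as generators. The normal form then comes from a
single identity, and it serves for both halves of the theorem. The
classification of sequences is replaced by one induction on the number of
squares, which treats all partitions and all weights together. We use no
induction on $d$, no presentation of $\fS_d$, and no transitivity theorem for
standard moves, not even for minimal factorisations.

\subsection{A brief history of factorisations into transpositions}
The classification of sequences of transpositions up to standard moves begins
with Clebsch \cite{Clebsch} and Hurwitz \cite{Hurwitz}. For an arbitrary
product it is a theorem of Kluitmann \cite{Kluitmann}; see also
\cite{MP,BIT}. The monoid of equivalence classes is studied by Kulikov
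\cite{Kulikov} and by Dietzel, Feingesicht and Lebed \cite{DFL}. The
counterpart of our Proposition \ref{prop:group} for the quandle of
transpositions is contained in work of Akita \cite{Akita} and Lebed
\cite{Lebed}. Recent articles such as \cite{Wegener,Wen} take the
classification as an input.

Several ingredients below are known. That squares are central, and can be
conjugated by the remaining factors (Lemmas \ref{lem:squares}(1),(2) and
\ref{lem:slide}), is standard; see \cite{FV}, \cite[Section 1]{Kulikov} and
\cite[Lemma 2.5]{WY}. The shape of the normal form in Lemma
\ref{lem:squares}(3) is that of Lewis and Reiner \cite[Corollary 1.4]{LR}. The
count in Lemma \ref{lem:image} is essentially the one in \cite{Bianchi}.

The closest argument we know is that of Douvropoulos and Lewis \cite{DL}, in the
wider setting of finite Coxeter groups. It also starts from the Lewis--Reiner
form, but it then relies on Hurwitz transitivity for reduced factorisations of
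parabolic quasi-Coxeter elements, and it treats the shortest generating
factorisations separately from the longer ones. Our contribution is to derive
the normal form directly from the geodesic relations, and to replace those
further steps by Lemma \ref{lem:exchange}. That lemma is modelled on the
Steinitz exchange argument for spanning forests; we are not aware of an earlier
use of it for this problem.

\tableofcontents

\section{A normal form and the enveloping group}\label{sec:group}
Throughout, $d\ge2$ and $\Q=\fS_d\geo$. Permutations are composed from right to
left.

\subsection{Basic definitions}
Let $T\subset\fS_d$ be the set of transpositions. We regard $t=(a,b)\in T$ as an
edge with \emph{ends} $a$ and $b$. If the ends lie in different cycles of
$\sigma$, passing from $\sigma$ to $\sigma t$ merges these two cycles;
otherwise it splits the cycle containing them in two. Hence $d-N(\sigma)$ is
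the number of cycles of $\sigma$, and
\[
 N(\sigma t)=N(\sigma)\pm1,
\]
with the plus sign exactly in the merging case. A factorisation of $\sigma$
into $N(\sigma)$ transpositions is called \emph{minimal}; its initial segments
are again minimal.

\begin{defn}[{\cite[Definitions 2.9 and 2.19]{Bianchi}}]\label{defn:hQ}
The \emph{completion} $\hQ$ is the monoid with generators $\hat\sigma$, for
$\sigma\in\fS_d$, and relations $\hat\one=\one$ and
\begin{align}
 \hat\sigma\hat\tau&=\hat\tau\,\widehat{\sigma^\tau}
   &&\text{for all }\sigma,\tau;\tag{R1}\label{R1}\\
 \hat\sigma\hat\tau&=\widehat{\sigma\tau}
   &&\text{if }N(\sigma\tau)=N(\sigma)+N(\tau).\tag{R2}\label{R2}
\end{align}
Conjugation by $\hat\tau_1\cdots\hat\tau_n$ is the automorphism of $\hQ$ sending
each $\hat\sigma$ to $\widehat{\sigma^\tau}$, where $\tau=\tau_1\cdots\tau_n$.
The \emph{enveloping group} $\cG(\Q)$ is the group with the same presentation;
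we write $[\sigma]$ for its generators.
\end{defn}

Applying \eqref{R2} along a minimal factorisation, we see that the elements
$\hat t$ with $t\in T$ generate $\hQ$.

\subsection{Squares of transpositions}
\begin{nota}
For $t\in T$ we put $z_t=\hat t\,\hat t\in\hQ$, and call $z_t$ a \emph{square}.
\end{nota}

\begin{lem}\label{lem:squares}
The following hold in $\hQ$:
\begin{enumerate}
\item every square is central;
\item $\hat\sigma z_t=\hat\sigma z_{t^\sigma}$ for all $\sigma\in\fS_d$ and
$t\in T$;
\item every element has the form $\hat\sigma z_{t_1}\cdots z_{t_k}$, with
$\sigma\in\fS_d$, $k\ge0$ and $t_i\in T$.
\end{enumerate}
\end{lem}
\begin{proof}
Two applications of \eqref{R1} give $\hat\sigma z_t=z_t\hat\sigma$, because
$(\sigma^t)^t=\sigma$. Two applications of \eqref{R1} also give
$z_t\hat\sigma=\hat\sigma z_{t^\sigma}$. This proves (1) and (2).

If $N(\sigma t)=N(\sigma)-1$, then $\hat\sigma=\widehat{\sigma t}\,\hat t$ by
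\eqref{R2}. Therefore
\[
 \hat\sigma\,\hat t=
 \begin{cases}
  \widehat{\sigma t}&\text{if }N(\sigma t)=N(\sigma)+1,\\
  \widehat{\sigma t}\,z_t&\text{if }N(\sigma t)=N(\sigma)-1.
 \end{cases}
\]
By (1), the set of elements of the form in (3) is thus closed under right
multiplication by each $\hat t$. It contains $\one$, so it is all of $\hQ$.
\end{proof}

\subsection{The enveloping group}
\begin{prop}\label{prop:group}
The homomorphism $\cG(\Q)\to\Z\times\fS_d$ given by
$[\sigma]\mapsto(N(\sigma),\sigma)$ is injective. Its image consists of the
pairs whose two entries have equal parity.
\end{prop}
\begin{proof}
The assignment respects the relations, so it defines a homomorphism. Map the
identities of Lemma \ref{lem:squares} to $\cG(\Q)$. Cancelling $[\sigma]$ in
(2), and using that all transpositions are conjugate, we find that all squares
have the same image $z$, which is central. Since $[t]^{-1}=[t]z^{-1}$, part (3)
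shows that every element of $\cG(\Q)$ is $[\sigma]z^k$ for some
$\sigma\in\fS_d$ and $k\in\Z$. This element is sent to $(N(\sigma)+2k,\sigma)$,
which determines $\sigma$ and $k$; and these pairs are exactly those in the
statement.
\end{proof}

\section{The completion}\label{sec:completion}
We now define a map from $\hQ$ to triples, and use the normal form to compute
its image and to show that it is injective.

\subsection{Weighted partitions}
\begin{defn}\label{defn:W}
Let $\cW$ be the set of triples $(\sigma,\fP,r)$ as in Theorem \ref{thm:main},
subject only to condition (1). We extend $r$ additively to unions of pieces.
Then $\cW$ is a monoid under
\[
 (\sigma,\fP,r)\,(\sigma',\fP',r')=(\sigma\sigma',\,\fP\vee\fP',\,r+r'),
\]
where $\fP\vee\fP'$ is the finest common coarsening. For $\xi\in\cW$ and
$\tau\in\fS_d$, we obtain $\xi^\tau$ by replacing $\sigma$ with $\sigma^\tau$
and each piece $B$ with $\tau^{-1}(B)$, keeping its weight. The map
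$\xi\mapsto\xi^\tau$ is an automorphism of $\cW$.

For $\sigma\in\fS_d$, let $\phi(\sigma)\in\cW$ have permutation $\sigma$ and
have as pieces the cycles $C$ of $\sigma$, with weights $|C|-1$. Note that
$\phi(\sigma)^\tau=\phi(\sigma^\tau)$.
\end{defn}

\begin{lem}\label{lem:Phi}
The assignment $\hat\sigma\mapsto\phi(\sigma)$ defines a monoid homomorphism
$\Phi\colon\hQ\to\cW$.
\end{lem}
\begin{proof}
The triple $\phi(\one)$ is the unit of $\cW$. A union of cycles of $\tau$
contains a set $C$ if and only if it contains $\tau^{-1}(C)$. Hence
$\phi(\sigma)\phi(\tau)$ and $\phi(\tau)\phi(\sigma)^\tau$ have the same pieces
and the same weights. Both have permutation $\sigma\tau$, so \eqref{R1} holds.

If $t$ merges two cycles $C,C'$ of $\sigma$, then
$\phi(\sigma)\phi(t)=\phi(\sigma t)$, because
$(|C|-1)+(|C'|-1)+1=|C\cup C'|-1$. So $\phi(\sigma)=\phi(t_1)\cdots\phi(t_n)$
for every minimal factorisation $\sigma=t_1\cdots t_n$. Concatenating minimal
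factorisations of $\sigma$ and $\tau$ gives \eqref{R2}.
\end{proof}

\begin{nota}\label{nota:pieces}
The \emph{pieces} and \emph{weights} of $x\in\hQ$ are those of $\Phi(x)$. If
$x=\hat u_1\cdots\hat u_n$ with $u_i\in T$, the pieces are the components of the
multigraph on $\{1,\dots,d\}$ with edges $u_1,\dots,u_n$, and the weight of a
piece is its number of edges. In particular, multiplying by $z_t$ merges the
pieces containing the ends of $t$, if they are distinct, and adds $2$ to the
weight of the resulting piece.
\end{nota}

\begin{lem}\label{lem:image}
The image of $\Phi$ is the set of triples satisfying conditions (1)--(4) of
Theorem \ref{thm:main}.
\end{lem}
\begin{proof}
By Lemma \ref{lem:squares}(3) it suffices to consider the elements
$\hat\sigma z_{t_1}\cdots z_{t_k}$. Their pieces arise by connecting the cycles
of $\sigma$ along the edges $t_i$. A piece $B$ containing $k(B)$ of these edges
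has weight
\[
 r(B)=|B|-c(B)+2k(B).
\]
Fix $\sigma$ and a partition satisfying (1); the edges can be chosen
independently in each piece. If $|B|=1$, the only possibility is $k(B)=0$. If
$|B|\ge2$, the possible values are exactly the integers $k(B)\ge c(B)-1$: it
takes $c(B)-1$ edges to connect $c(B)$ cycles, and any number of further edges
can be added. The resulting weights are those allowed by (2)--(4).
\end{proof}

\subsection{Exchanging squares}
\begin{lem}\label{lem:slide}
Let $y\in\hQ$, and let $s=(a,b)$ and $t=(a',b')$ be transpositions. Suppose
that one piece of $y$ contains $a$ and $a'$, and that one piece of $y$,
possibly the same, contains $b$ and $b'$. Then $yz_s=yz_t$.
\end{lem}
\begin{proof}
Write $y=\hat u_1\cdots\hat u_n$ with $u_i\in T$. Moving a square next to
$\hat u_i$ and back, by Lemma \ref{lem:squares}(1),(2), we get
$yz_v=yz_{v^{u_i}}$ for all $v\in T$ and all $i$. Hence $yz_s=yz_{s^h}$ for all
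$h\in\langle u_1,\dots,u_n\rangle$. The edges of a connected graph generate the
symmetric group on its vertices, so this subgroup consists of all permutations
preserving each piece of $y$. One of them conjugates $s$ to $t$.
\end{proof}

\begin{lem}\label{lem:exchange}
Let $y\in\hQ$, and let $x=yz_{s_1}\cdots z_{s_k}$ and
$x'=yz_{t_1}\cdots z_{t_k}$, with $s_i,t_i\in T$. If $\Phi(x)=\Phi(x')$, then
$x=x'$.
\end{lem}
\begin{proof}
We use induction on $k$, for all $y$ at once; the case $k=0$ is trivial. For
$k\ge1$ it is enough to find $i$ and $j$ such that replacing $z_{t_j}$ by
$z_{s_i}$ does not change $x'$. Indeed, squares being central, we can then
absorb the common factor $z_{s_i}$ into $y$ and apply the inductive hypothesis.
There are two cases.
\begin{itemize}
\item Some $s_i$ has its ends in different pieces of $y$. Put
$y_j=yz_{t_1}\cdots z_{t_j}$ for $0\le j\le k$. The ends of $s_i$ lie in one
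piece of $x$, hence in one piece of $x'=y_k$. Let $j\ge1$ be the first index
for which they lie in one piece of $y_j$. Then $t_j$ and $s_i$ join the same
two pieces of $y_{j-1}$, and Lemma \ref{lem:slide} gives
$y_{j-1}z_{t_j}=y_{j-1}z_{s_i}$.
\item Every $s_i$ lies within a piece of $y$. Then $x$, and therefore $x'$, has
the same pieces as $y$, so every $t_j$ also lies within a piece of $y$. The
piece containing $s_1$ has larger weight in $x$ than in $y$. The same is then
true in $x'$, so this piece contains some $t_j$. Lemma \ref{lem:slide} gives
$yz_{t_j}=yz_{s_1}$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:completion}
The map $\Phi$ is a bijection from $\hQ$ onto the set of triples in Theorem
\ref{thm:main}, and it preserves product and conjugation.
\end{prop}
\begin{proof}
The triple $\Phi(\hat\sigma z_{t_1}\cdots z_{t_k})$ has permutation $\sigma$ and
total weight $N(\sigma)+2k$. So two elements with the same image have normal
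forms with the same $\sigma$ and the same $k$, and they are equal by Lemma
\ref{lem:exchange} with $y=\hat\sigma$. The image was found in Lemma
\ref{lem:image}. Finally, $\Phi$ is multiplicative by Lemma \ref{lem:Phi}, and
it commutes with conjugation by each $\tau\in\fS_d$ because it does so on
generators.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{A short discussion of standard moves}\label{sec:moves}
A \emph{standard move} on a sequence of transpositions replaces two adjacent
entries $(s,t)$ by $(t,s^t)$, or conversely. To recover the classical
classification from Theorem \ref{thm:main}, one needs only its easiest case,
which we prove as in \cite[Lemma 7.8]{Bianchi}.

\begin{lem}\label{lem:minimal}
Any two minimal factorisations of $\sigma\in\fS_d$ are related by standard
moves.
\end{lem}
\begin{proof}
Assume $\sigma\neq\one$ and fix $a$ with $\sigma(a)\ne a$. In a minimal
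factorisation $(t_1,\dots,t_n)$, let $t_i$ be the first entry moving $a$, and
suppose $i<n$. By minimality $t_{i+1}\ne t_i$. Replace $(t_i,t_{i+1})$ by
$(t_{i+1},t_i^{t_{i+1}})$ if $t_{i+1}$ fixes $a$, and by $(t_{i+1}^{t_i},t_i)$
otherwise. Now the first $i$ entries fix $a$. After repeating this, only the
last entry moves $a$, which forces it to be $t=(a,\sigma^{-1}(a))$. We conclude
by induction on the norm, applied to $\sigma t$.
\end{proof}

\begin{cor}[Clebsch, Hurwitz, Kluitmann]
Two sequences of transpositions are related by standard moves if and only if
they have the same product, and their multigraphs have the same components,
with the same number of edges in each.
\end{cor}
\begin{proof}
Let $M$ be the monoid of sequences modulo standard moves, under concatenation.
By \eqref{R1} there is a homomorphism $M\to\hQ$ with $(t)\mapsto\hat t$. By
Lemma \ref{lem:minimal}, the minimal factorisations of $\sigma$ form a single
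element $m_\sigma\in M$. These elements satisfy $m_\one=\one$ and \eqref{R2}.
They also satisfy \eqref{R1}, since moving the entries of $m_\sigma$ to the
right across $m_\tau$ conjugates each of them by $\tau$. Thus
$\hat\sigma\mapsto m_\sigma$ defines a left inverse of $M\to\hQ$. The composite
$M\to\hQ\to\cW$ is therefore injective by Proposition \ref{prop:completion},
and by Notation \ref{nota:pieces} it records exactly the data in the statement.
\end{proof}

\end{document}
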